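\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\def\<{\langle}\def\>{\rangle}
\newcommand{\proof}{\noindent{\it Proof.~~}}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{4mm}}

\begin{document}

\noindent{\LARGE\bf A Duality Proof of the Conditional Log-Laplace}

\medskip

\noindent{\LARGE\bf Formula for Immigration Superprocesses with}

\medskip

\noindent{\LARGE\bf Dependent Spatial Motion}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Li, Wang and Xiong expressed the Laplace
functional of an immigration superprocess with dependent spatial motion,
given the common noise, through a non-linear backward SPDE. A short proof
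of their theorem is presented. One regularization of the SPDE yields both
its solution and a family of smooth approximate dual processes. The
formula then follows from two applications of the scalar It\^o formula
and Fubini's theorem. No ellipticity is assumed.

\section{Introduction}

Superprocesses with dependent spatial motion model branching populations
whose members are moved by a common noise. They originate in Wang
\cite{W97,W98} and Dawson \textit{et al} \cite{DLW01}. We work with the
version with immigration studied by Li, Wang and Xiong \cite{LWX05}.
Write $M(\R)$ for the finite Borel measures on $\R$ with the weak
topology, and $\<f,\mu\>$ for the integral of $f$ against $\mu$. Fix
$m\in M(\R)$ and $b,c,h,\sigma\in C_b^2(\R)$ with $\sigma>0$ and
$h,h'\in L^2(\R)$, and put
\[
\rho(x)=\int_\R h(y-x)h(y)\,dy,\qquad a=c^2+\rho(0).
\]
The superprocess is a continuous $M(\R)$-valued process
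$\{X_t:t\ge0\}$ such that, for all $f\in C_b^2(\R)$,
\begin{align}\label{X}
\<f,X_t\>={}&\<f,\mu\>+t\<f,m\>+\int_0^t\<\tfrac12af''-bf,X_s\>\,ds
\nonumber\\
&+\int_0^t\!\int_\R f(y)Z(ds,dy)
+\int_0^t\!\int_\R\<h(y-\cdot)f',X_s\>W(ds,dy).
\end{align}
Here $X$ is adapted to a complete filtration $(\F_t)$, and $W$ is a
time-space white noise relative to $(\F_t)$. The orthogonal
$(\F_t)$-martingale measure $Z$ has covariation measure
$\sigma(y)X_s(dy)ds$ and is orthogonal to $W$. The main result of
\cite{LWX05}, Theorem~5.1 there, identifies the log-Laplace functional of
$X_t$ given $W$ by means of the backward equation
\begin{equation}\label{psi}
\psi_{r,t}=\phi+\int_r^t\big[\tfrac12a\psi_{s,t}''-b\psi_{s,t}
-\tfrac12\sigma\psi_{s,t}^2\big]ds
+\int_r^t\!\int_\R h(y-\cdot)\psi_{s,t}'\cdot W(ds,dy),
\end{equation}
and deduces that $X$ is a Feller diffusion. It is restated below as
Theorem~\ref{main}.

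A formula of this kind was proposed by Skoulakis and Adler \cite{SA01}
for a related model. Xiong \cite{X04} proved it for that model by
Wong--Zakai approximation, under an ellipticity condition. The easier
argument of \cite{LWX05}, adapted from Crisan \cite{C04}, has two stages.
First (\ref{psi}) is solved with the help of the weighted particle
systems of Kurtz and Xiong \cite{KX99}. Then $\<\phi,X_t\>$ is expressed
through a $Z$-integral whose integrand depends on the future of $W$.
This requires stochastic calculus under the conditional law given $W$,
and the totality of products of exponential functionals of $W$ and $Z$.
For environments acting on the branching, conditional formulas are
treated through a conditional martingale problem; see \cite{MX07,CRZ26}.

Our aim is to prove the theorem, including the solvability of
(\ref{psi}), without these tools. For $s\le q$ the variables $X_s$ and
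$\psi_{q,t}$ are independent. Formally, and for $m=0$, the exponential
$e^{-\<\psi_{q,t},X_s\>}$ has the same drift when $s$ increases as when
$q$ decreases. This remains true when it is weighted by complex
exponentials of $W$. The weighted expectation is therefore constant along
the diagonal $s=q$, which is the conditional formula in Fourier form. The
obstacle is that $\psi$ is only known to have one derivative in $L^2$,
while $X_s$ may be purely atomic. We therefore add a viscosity $\eps$ to
(\ref{psi}) and smooth $h$ and $\phi$. One energy inequality shows that
the regularized solutions converge and that they are dual to $X$ up to an
error $O(\eps^{1/4})$.

The ingredients are classical. The two-parameter argument is that of
Ethier and Kurtz \cite[Section~4.4]{EK86}. Mytnik \cite{M96} used it with
approximate duals to obtain unconditional laws, and it appears for a
linear equation in \cite[Lemma~2.2]{X04}. Testing against exponentials of
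the noise comes from filtering \cite{B92} and is used in
\cite{C04,LWX05}. For vanishing viscosity and the maximum principle for
SPDEs see \cite{R90} and \cite{K07}; our convergence estimate follows the
pattern of \cite{X04}. The contribution here is to obtain the conditional
formula directly from the duality, with a regularization that also
constructs $\psi$.

Section~2 treats the regularized equation and solves (\ref{psi}).
Section~3 contains the duality and the proof of the theorem. Apart from
textbook facts, we use only the variational existence theorem and It\^o
formula recalled in Section~2.

\section{Regularized log-Laplace equations}

In this section we solve (\ref{psi}) by approximation. Let $H_k$ be the
Sobolev spaces on $\R$. For $k\ge0$ the inner product is
$\<f,g\>_k=\sum_{j\le k}\<\partial^jf,\partial^jg\>_0$ and the norm is
$\|\cdot\|_k$. The supremum norm is $\|\cdot\|$. We have
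\begin{equation}\label{sob}
\|f\|^2\le\|f\|_0\|f'\|_0,
\end{equation}
so $H_1\subset C_b(\R)$, $H_3\subset C_b^2(\R)$, and finite measures act
continuously on $H_1$. Fix $t>0$ and a non-negative $\phi\in H_1$.
Constants $C$ may depend on $t$, $\phi$ and the coefficients, but never
on $\eps$.

Let $(T_\eps)$ be the Brownian semigroup. For $0\le\eps\le1$ put
\[
a_\eps=a+\eps,\quad h_\eps=T_\eps h,\quad \phi_\eps=T_\eps\phi,\quad
\rho_\eps(x)=\int_\R h_\eps(y-x)h_\eps(y)\,dy.
\]
The operator $T_\eps$ commutes with $\partial$ and contracts $H_0$. By
Fourier transformation, for $f\in H_1$,
\begin{equation}\label{moll}
\|T_\eps f-f\|_0\le\eps^{1/2}\|f'\|_0,\qquad
\|(T_\eps f)''\|_0\le\eps^{-1/2}\|f'\|_0,\qquad
\|\rho_\eps-\rho\|\le\eps\|h'\|_0^2.
\end{equation}
Define the reversed noise by $\hat W([0,s]\times B)=W([t-s,t]\times B)$.
A backward integral against $W$ over $[r,t]$ is the It\^o integral of the
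reversed integrand against $\hat W$ over $[0,t-r]$. Put
$G(u)=bu+\frac12\sigma u^2$. Then (\ref{psi}) says that
$u_s=\psi_{t-s,t}$ solves, for $\eps=0$, the equation
\begin{equation}\label{u}
du_s=\big[\tfrac12a_\eps u_s''-G(u_s)\big]ds
+\int_\R h_\eps(y-\cdot)u_s'\,\hat W(ds,dy),\qquad u_0=\phi_\eps.
\end{equation}
A \textit{solution} is a non-negative process, adapted to $\hat W$, with
paths in $C([0,t],H_0)\cap L^2([0,t],H_1)$, which satisfies (\ref{u}) in
$H_{-1}$.

We need two standard facts; see \cite{KR81} or
\cite[Theorems~4.2.4 and 4.2.5]{PR07}.

\smallskip

(A) Let $k\ge0$, and identify $H_{k-1}$ with the dual of $H_{k+1}$
through $\<\cdot,\cdot\>_k$. Let $A:H_{k+1}\to H_{k-1}$ and
$B:H_{k+1}\to L^2(\R,H_k)$ be bounded linear maps such that, for some
$\kappa,\lambda>0$,
\[
2\<Av,v\>_k+\int_\R\|B_yv\|_k^2\,dy\le-\kappa\|v\|_{k+1}^2+\lambda\|v\|_k^2.
\]
Let $F:H_k\to H_{k-1}$ be Lipschitz and let
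$f\in L^2(\Omega\times[0,t],H_{k-1})$ be progressive. Then for each
$u_0\in H_k$ the equation $du=[Au+F(u)+f]ds+\int B_yu\,\hat W(ds,dy)$ has
a unique adapted $H_k$-continuous solution with
$\E\{\sup_s\|u_s\|_k^2+\int_0^t\|u_s\|_{k+1}^2ds\}<\infty$.

\smallskip

(B) Let $dz=f\,ds+\int g_y\hat W(ds,dy)$ with $z_0\in H_0$. Suppose that
$z$, $f$, $g$ are progressive, with paths square-integrable in $H_1$,
$H_{-1}$, $L^2(\R,H_0)$ respectively. Then $z$ has an $H_0$-continuous
version, and $\|z\|_0^2$ is the sum of a local martingale and the time
integral of the drift $2\<f,z\>_0+\int\|g_y\|_0^2dy$.

\begin{lemma}\label{energy}
For $0<\eps\le1$, $j\in\{0,1,2\}$ and $v\in H_{j+1}$,
\begin{multline*}
\<\partial^j(a_\eps v''),\partial^jv\>_0
+\int_\R\|\partial^j[h_\eps(y-\cdot)v']\|_0^2\,dy\\
\le-\eps\|\partial^{j+1}v\|_0^2+C\|\partial^jv\|_0^2
+1_{\{j=2\}}C\eps^{-1}\|v'\|_0^2.
\end{multline*}
For $j=0$ this also holds with $\eps=0$.
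\end{lemma}

\proof We may take $v\in C_c^\infty(\R)$. Integration by parts turns the
first term into $-\int a_\eps(\partial^{j+1}v)^2dx$, plus
$\frac12\int a''(\partial^jv)^2dx$ when $j=0$ or $2$. Since
$\int h_\eps h_\eps'=\int h_\eps'h_\eps''=0$ and
$\int h_\eps h_\eps''=-\|h_\eps'\|_0^2$, the second term equals
\[
\|h_\eps\|_0^2\|\partial^{j+1}v\|_0^2+
\begin{cases}
0,&j=0,\\
\|h_\eps'\|_0^2\|v'\|_0^2,&j=1,\\
6\|h_\eps'\|_0^2\|v''\|_0^2+\|h_\eps''\|_0^2\|v'\|_0^2,&j=2.
\end{cases}
\]
Now use $a_\eps\ge\|h_\eps\|_0^2+\eps$ and (\ref{moll}). \qed

\begin{lemma}\label{reg}
For $0<\eps\le1$, equation (\ref{u}) has an $H_2$-continuous solution
$u=u^\eps$ such that $0\le u\le K:=e^{\|b\|t}\|\phi\|$ and
\begin{equation}\label{bounds}
\sup_{s\le t}\E\|u_s\|_1^2\le C,\qquad
\E\int_0^t\|u_s''\|_0^2\,ds\le C\eps^{-1},\qquad
\E\int_0^t\|u_s'''\|_0^2\,ds\le C\eps^{-2}.
\end{equation}
\end{lemma}

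\proof First replace $G(u)$ by $\bar G(u)=G((u\vee0)\wedge K)$. This map
is Lipschitz on $H_0$ and satisfies $\|\bar G(u)\|_1\le C\|u\|_1$. By
Lemma~\ref{energy}, the operators $Av=\frac12a_\eps v''$ and
$B_yv=h_\eps(y-\cdot)v'$ meet the condition of (A) for $k=0$ and $k=2$.
Taking $k=0$, $F=-\bar G$ and $f=0$ gives a solution $u$ of the truncated
equation. Taking $k=2$, $F=0$ and $f=-\bar G(u)$ gives a solution of a
linear equation, which equals $u$ by uniqueness for $k=0$. Thus $u$ is
$H_2$-continuous and belongs to $L^2(\Omega\times[0,t],H_3)$.

Apply (B) and Lemma~\ref{energy} to $u$ and $u'$, and add. This gives
\[
\E\|u_s\|_1^2+\eps\,\E\int_0^s\|u_p''\|_0^2\,dp
\le\|\phi\|_1^2+C\int_0^s\E\|u_p\|_1^2\,dp,
\]
so the first two bounds follow from Gronwall's inequality. Next apply
them to $u''$. The non-linear term contributes
$2\<\bar G(u)',u'''\>_0\le\frac\eps2\|u'''\|_0^2+C\eps^{-1}\|u\|_1^2$.
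Hence
\[
\frac\eps2\,\E\int_0^t\|u_s'''\|_0^2\,ds\le\|\phi_\eps''\|_0^2
+C\,\E\int_0^t\big(\|u_s''\|_0^2+\eps^{-1}\|u_s\|_1^2\big)ds
\le C\eps^{-1}.
\]

It remains to show that the truncation is inactive. The process
$w_s=e^{-\|b\|s}u_s$ satisfies (\ref{u}) with $G$ replaced by
$R=e^{-\|b\|s}[\|b\|u+\bar G(u)]$. Note that $R\ge0$ where $w\ge0$, and
$R\le0$ where $w\le0$. Choose a convex $g\in C^2(\R)^+$, with $g'$ and
$g''$ bounded, which vanishes exactly on $[0,\|\phi\|]$. Then $g(w_0)=0$
and $g'(w)R\ge0$. The equation holds in $H_1$, hence at each point $x$.
By It\^o's formula the drift of $g(w_s(x))$ is
\[
\tfrac12a_\eps g'(w)w''+\tfrac12\|h_\eps\|_0^2\,g''(w)(w')^2-g'(w)R
\le\tfrac12a_\eps[g(w)]''.
\]
The function $g(w)$ and its first two derivatives have $L^1(dx)$-norms at
most $C\|w\|_2^2$. So we may take expectations, integrate in $x$ and
integrate by parts twice, obtaining
\[
\E\int_\R g(w_s)\,dx\le\tfrac12\|a''\|\int_0^s\E\int_\R g(w_p)\,dx\,dp.
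\]
Therefore $g(w)=0$, which gives $0\le u\le K$. \qed

We write $\psi^\eps_{r,t}=u^\eps_{t-r}$. This is a function of the
increments of $W$ on $[r,t]$.

\begin{theorem}\label{exist}
Equation (\ref{psi}) has a pathwise unique solution. It satisfies
$0\le\psi_{r,t}\le K$ and $\E\|\psi_{r,t}\|_1^2\le C$, and
$\sup_{r\le t}\E\|\psi^\eps_{r,t}-\psi_{r,t}\|^2\to0$ as $\eps\to0$.
\end{theorem}

\proof Let $u$ and $v$ solve (\ref{u}) with parameters
$\eps,\eta\in[0,1]$, and put $z=u-v$. By (B), the drift of $\|z\|_0^2$ is
\begin{multline*}
\<az''+\eps u''-\eta v'',z\>_0-2\<G(u)-G(v),z\>_0\\
+\int_\R\big\|h(y-\cdot)z'+(h_\eps-h)(y-\cdot)u'
-(h_\eta-h)(y-\cdot)v'\big\|_0^2\,dy.
\end{multline*}
The $G$-term is at most $2\|b\|\|z\|_0^2$, because $u,v\ge0$. The terms
involving only $z$ are at most $C\|z\|_0^2$, by Lemma~\ref{energy} with
$j=\eps=0$. Schwarz' inequality and (\ref{moll}) bound the others. So the
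drift is at most
\[
C\|z\|_0^2+C(\eps^{1/2}+\eta^{1/2})(\|u\|_1^2+\|v\|_1^2).
\]
If $\eps=\eta=0$, then $e^{-Cs}\|z_s\|_0^2$ is a non-negative local
supermartingale starting from zero. This proves uniqueness.

For $\eps,\eta>0$, Gronwall's inequality, (\ref{moll}) and (\ref{bounds})
give $\sup_s\E\|u^\eps_s-u^\eta_s\|_0^2\le C(\eps^{1/2}+\eta^{1/2})$.
Thus $u^\eps_s$ converges in $L^2(\Omega,H_0)$, uniformly in $s$. The
limit $u$ inherits the bounds $0\le u\le K$ and $\E\|u_s\|_1^2\le C$, and
$u^\eps\to u$ weakly in $L^2(\Omega\times[0,t],H_1)$. We can now pass to
the limit in (\ref{u}). The terms containing $a$ and $h$ are bounded
linear maps of $u^\eps$ into $L^2(\Omega,H_{-1})$, hence weakly
continuous. Those containing $\eps$ and $h_\eps-h$ tend to zero, and
$G(u^\eps)=\bar G(u^\eps)$ converges strongly. By (B), $u$ is a solution
for $\eps=0$. Convergence in the supremum norm follows from (\ref{sob})
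and the $H_1$-bounds. \qed

\section{Conditional Laplace functionals by duality}

Let $X$ be a continuous solution of (\ref{X}), and write
$\E^W\{\,\cdot\,|\F_r\}$ for conditional expectation given
$\F_r\vee\sigma(W)$. The filtration may in particular be the one
generated by $W$ and $Z$, which is the choice made in \cite{LWX05}. The
theorem concerns a given solution; weak existence for (\ref{X}) is a
separate question, treated in Section~3 of \cite{LWX05}. As in that
paper, speaking of a semigroup on all of $M(\R)$ presupposes that a
solution exists from every initial measure. This plays no part in the
proof of (\ref{cond}).

\begin{theorem}\label{main}
Let $0\le r\le t$, let $\phi\in H_1\cap C_b(\R)^+$, and let $\psi$ be the
solution of (\ref{psi}). Then a.s.
\begin{equation}\label{cond}
\E^W\{e^{-\<\phi,X_t\>}|\F_r\}
=\exp\Big\{-\<\psi_{r,t},X_r\>-\int_r^t\<\psi_{s,t},m\>\,ds\Big\}.
\end{equation}
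Moreover, $X$ is a diffusion process whose transition semigroup $(Q_t)$
is Feller and is determined by
\begin{equation}\label{Q}
\int_{M(\R)}e^{-\<\phi,\nu\>}Q_t(\mu,d\nu)
=\E\exp\Big\{-\<\psi_{0,t},\mu\>-\int_0^t\<\psi_{s,t},m\>\,ds\Big\}.
\end{equation}
\end{theorem}

We may assume $r<t$. Taking $f=1$ in (\ref{X}), stopping, and using
Gronwall's inequality, we have
\begin{equation}\label{mass}
\sup_{s\le t}\E\<1,X_s\>^2\le C(1+\<1,\mu\>^2).
\end{equation}
The first of our two lemmas is a variant of \cite[Lemma~4.4.10]{EK86}.

\begin{lemma}\label{strip}
Let $\Phi$ be continuous on $\Delta=\{(s,q):r\le s\le q\le t\}$. Suppose
that $\Phi(\cdot,q)$ and $\Phi(s,\cdot)$ are absolutely continuous for
almost all $q$ and $s$, with derivatives $\Phi_1$ and $\Phi_2$ integrable
on $\Delta$. Put $\Delta_\delta=\Delta\cap\{q-s\le\delta\}$. Then
\[
\Phi(t,t)-\Phi(r,r)
=\lim_{\delta\to0}\frac1\delta\iint_{\Delta_\delta}(\Phi_1+\Phi_2)\,ds\,dq.
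\]
\end{lemma}

\proof For $\delta<t-r$, Fubini's theorem shows that the double integral
equals
\begin{multline*}
\int_r^t\big[\Phi(q,q)-\Phi((q-\delta)\vee r,q)\big]dq
+\int_r^t\big[\Phi(s,(s+\delta)\wedge t)-\Phi(s,s)\big]ds\\
=\int_{t-\delta}^t\Phi(s,t)\,ds-\int_r^{r+\delta}\Phi(r,q)\,dq.
\end{multline*}
Divide by $\delta$ and use continuity. \qed

Fix $\Gamma\in\F_r$ and a real function $\alpha\in C_c^\infty(\R^2)$.
Constants may now depend on $\alpha$ and $\mu$ as well. Define the
bounded exponentials
\[
\theta(s,q)=\exp\Big\{i\int_s^q\!\int_\R\alpha(p,y)W(dp,dy)
+\frac12\int_s^q\!\int_\R\alpha(p,y)^2\,dy\,dp\Big\}.
\]

\begin{lemma}\label{dual}
For $0<\eps\le1$,
\[
\Big|\E\Big\{1_\Gamma\theta(r,t)\Big[e^{-\<\phi_\eps,X_t\>}
-\exp\Big(-\<\psi^\eps_{r,t},X_r\>
-\int_r^t\<\psi^\eps_{s,t},m\>\,ds\Big)\Big]\Big\}\Big|\le C\eps^{1/4}.
\]
\end{lemma}

\proof Write $v_q=\psi^\eps_{q,t}$. For $(s,q)\in\Delta$ let
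\[
Y(s,q)=1_\Gamma\,\theta(r,s)\,\theta(q,t)
\exp\Big\{-\<v_q,X_s\>-\int_q^t\<v_p,m\>\,dp\Big\},\qquad
\Phi(s,q)=\E\,Y(s,q).
\]
Then $Y$ is continuous and $|Y|\le C$, so $\Phi$ is continuous. We have
to estimate $\Phi(t,t)-\Phi(r,r)$. For $\eta\in\{0,\eps\}$, $f\in H_3$
and $\nu\in M(\R)$ set
\begin{align*}
\Lambda_\eta(s,f,\nu)={}&-\<\tfrac12a_\eta f''-G(f),\nu\>-\<f,m\>
+\frac12\int_{\R^2}\rho_\eta(x-z)f'(x)f'(z)\,\nu(dx)\nu(dz)\\
&-i\int_\R\alpha(s,y)\<h_\eta(y-\cdot)f',\nu\>\,dy.
\end{align*}
For deterministic $f\ge0$ and $\nu$, It\^o's formula applied to (\ref{X})
and to (\ref{u}) gives the following.
\begin{itemize}
\item[(a)] As $s$ increases from $r$, the process
$N_s=\theta(r,s)e^{-\<f,X_s\>}$ has drift $N_s\Lambda_0(s,f,X_s)$.
\item[(b)] As $q$ decreases from $t$, the process
$\hat N_q=\theta(q,t)\exp\{-\<v_q,\nu\>-\int_q^t\<v_p,m\>dp\}$ has drift
$\hat N_q\Lambda_\eps(q,v_q,\nu)$.
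\end{itemize}
In both cases the $\rho$-term comes from the quadratic variation of the
white noise integral, and the last term from its covariation with
$\theta$. The term $\frac12\sigma f^2$ comes in (a) from the quadratic
variation of $Z$, and in (b) from the drift of (\ref{u}). There are no
other terms in (a), because $Z$ is orthogonal to $W$. Both processes are
bounded, and
\begin{equation}\label{Lam}
|\Lambda_\eta(s,f,\nu)|\le C(1+\<1,\nu\>^2)(1+\|f\|_3^2).
\end{equation}
By (\ref{bounds}) and (\ref{mass}) their drifts are integrable, so their
local martingale parts are martingales.

For almost every $q$ we have $\E\|v_q\|_3^2<\infty$. The increments of
$W$ on $[q,t]$ are independent of $\F_q$. We may thus condition on them
and use (a) on $[r,q]$ with $f=v_q$. Likewise, for fixed $s$ we may
condition on $\F_s$ and use (b) on $[s,t]$ with $\nu=X_s$. Hence $\Phi$
is absolutely continuous in each variable, as required in
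Lemma~\ref{strip}, with
\[
\Phi_1(s,q)=\E\{Y(s,q)\Lambda_0(s,v_q,X_s)\},\qquad
\Phi_2(s,q)=-\E\{Y(s,q)\Lambda_\eps(q,v_q,X_s)\}.
\]
These are integrable on $\Delta$ by (\ref{Lam}) and the independence of
$X_s$ and $v_q$.

If $|q-s|\le\eps^{1/2}$, then (\ref{moll}) and Schwarz' inequality in $y$
give
\[
|\Lambda_0(s,f,\nu)-\Lambda_\eps(q,f,\nu)|
\le C(1+\<1,\nu\>^2)\big(\eps\|f''\|+\eps\|f'\|^2+\eps^{1/2}\|f'\|\big).
\]
Using independence again, together with (\ref{mass}) and
Lemma~\ref{strip}, we get
\[
|\Phi(t,t)-\Phi(r,r)|\le C\,\E\int_r^t
\big(\eps\|v_q''\|+\eps\|v_q'\|^2+\eps^{1/2}\|v_q'\|\big)dq.
\]
By (\ref{sob}) and (\ref{bounds}),
\[
\E\int_r^t\|v_q'\|^2dq\le C\eps^{-1/2},\qquad
\E\int_r^t\|v_q''\|^2dq\le C\eps^{-3/2}.
\]
The three terms are therefore of orders $\eps^{1/4}$, $\eps^{1/2}$ and
$\eps^{1/4}$. \qed

\noindent\textit{Proof of Theorem~\ref{main}.~} Let $D$ be
$e^{-\<\phi,X_t\>}$ minus the right hand side of (\ref{cond}). Letting
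$\eps\to0$ in Lemma~\ref{dual} and using Theorem~\ref{exist}, we obtain
$\E\{D1_\Gamma\theta(r,t)\}=0$. Since $D1_\Gamma\theta(r,t)$ is
$\F_t$-measurable, it is independent of the noise after time $t$. Hence
\[
\E\Big\{D1_\Gamma\exp\Big(i\int_r^\infty\!\int_\R\alpha(s,y)W(ds,dy)\Big)\Big\}=0
\]
for all $\Gamma\in\F_r$ and $\alpha\in C_c^\infty(\R^2)$. These Wiener
integrals form a linear space, and together with $\F_r$ they generate
$\F_r\vee\sigma(W)$. Uniqueness of Fourier transforms and a monotone
class argument give $\E^W\{D|\F_r\}=0$. The right hand side of
(\ref{cond}) is $\F_r\vee\sigma(W)$-measurable, so (\ref{cond}) follows.

Denote the right hand side of (\ref{Q}) by $L_t(\mu,\phi)$. The process
$\{\psi_{s,t}:r\le s\le t\}$ is independent of $\F_r$. By pathwise
uniqueness it has the law of $\{\psi_{s-r,t-r}:r\le s\le t\}$. So
(\ref{cond}) yields
\[
\E\{e^{-\<\phi,X_t\>}|\F_r\}=L_{t-r}(X_r,\phi).
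\]
Laplace functionals on $C_c^\infty(\R)^+$ determine laws on $M(\R)$.
Taking $r=0$, we see that the law $Q_t(\mu,\cdot)$ of $X_t$ is the same
for all solutions starting from $\mu$ and satisfies (\ref{Q}). For
general $r$, we see that $X$ is Markov with transition semigroup $(Q_t)$.

Finally let $\mu_n\to\mu$ in $M(\R)$. Since $\psi_{0,t}$ is bounded and
continuous, $L_t(\mu_n,\phi)\to L_t(\mu,\phi)$. To check tightness,
choose $f\in C_b^2(\R)$ with
$1_{\{|x|\ge2\}}\le f\le1_{\{|x|\ge1\}}$ and put $f_l(x)=f(x/l)$. For a
solution starting from $\mu_n$, (\ref{X}), (\ref{mass}) and Gronwall's
inequality give
\[
\E\<f_l,X_t\>\le C\big(\<f_l,\mu_n\>+\<f_l,m\>+l^{-2}\big),
\]
with $C$ independent of $n$ and $l$. This tends to zero as $l\to\infty$,
uniformly in $n$. With (\ref{mass}) it shows that $\{Q_t(\mu_n,\cdot)\}$
is tight on $M(\R)$, and so $Q_t(\mu_n,\cdot)\to Q_t(\mu,\cdot)$ weakly.
Thus $Q_t$ preserves $C_b(M(\R))$, which is the Feller property. A
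continuous Markov process with a Feller semigroup is strong Markov, so
$X$ is a diffusion. \qed

\end{document}
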